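# Reduced density matrix entropy of arbitrary permutationally invariant quantum many-body states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the von Neumann entropy of the reduced density matrix (RDM) of every permutationally invariant state of $L$ sites with $d$ levels, pure or mixed. For all block sizes $n\le L/2$ the error is bounded by a constant depending only on $d$. The entropy is the sum of an extensive term, fixed by the Young diagrams present in the state, and the Shannon entropy of a classical distribution resolved at the scale $n^{-1/2}$. For spin-1/2 states of fixed symmetry and polarization this gives one formula that is uniform in all parameters. For their generic $d$-level analogues the logarithmic term is $\frac12(d-1)^2\log n$. We also obtain, up to a bounded error, the mutual information of mean-field Gibbs states at every positive temperature. In particular, we prove the $\frac14\log L$ law inferred numerically for the critical line of the Lipkin–Meshkov–Glick model.

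## I. Introduction

Systems with infinite-range interactions are among the few interacting systems whose RDM can be studied for large blocks. The logarithmic term in the block entropy is of particular interest, since it changes across phase transitions and survives in the mutual information, where the extensive terms cancel.

Popkov and Salerno [1,2] considered spin-1/2 states that are maximally mixed at fixed Young diagram and polarization. They extrapolated a formula for the RDM elements from finite sizes, derived it for symmetric states and in the thermodynamic limit, and described three scaling regimes of the entropy. Fully symmetric Dicke states of higher spin were treated in [3]. For limits of pure symmetric states, with $L\to\infty$ taken first, Castro-Alvaredo and Doyon [4] proposed that the coefficient of $\log n$ is half the dimension of the support of a classical measure. Related results for mixtures of independent copies are known in information theory [5].

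For general invariant states the extensive entropy follows from representation theory [6]. Dimension counting, used there and for blocks in [7], leaves an error as large as the logarithmic term itself. Finite de Finetti theorems [8] (see [9] for recent refinements) approximate the RDM by a mixture of product states, but their trace-norm error is of order $n/L$ and is not small for macroscopic blocks. At finite temperature, the mutual information has been calculated for classical mean-field models [10,11]. For the quantum Lipkin–Meshkov–Glick (LMG) model, its critical growth was inferred from numerical data [10].

Here we give an entropy formula with a bounded error for all invariant states. It requires no conserved polarization, definite Young diagram or thermodynamic limit, and it holds for blocks containing a finite fraction of the system.

Section II fixes the notation and Sec. III lists four properties that we need. The main statement is in Sec. IV. It is applied to states of fixed symmetry in Sec. V and to thermal states in Sec. VI. The longer proofs are in the appendices.

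## II. Model and basic definitions

Let $\sigma$ be a density matrix on $(\mathbb C^d)^{\otimes L}$ that commutes with all permutations of the sites, and let $\rho_n$ be its RDM on $n$ sites. We write $S$ for the von Neumann entropy and $H$ for the Shannon entropy, with natural logarithms. Unless stated otherwise, the positive constants $C,c$ and the bounds $O(1)$ depend only on $d$.

Schur–Weyl duality gives, for any $d\times d$ matrix $X$,

$$(\mathbb C^d)^{\otimes k}=\bigoplus_\lambda Q_\lambda\otimes P_\lambda,\qquad X^{\otimes k}=\bigoplus_\lambda q_\lambda(X)\otimes 1. \tag{1}$$

Here $\lambda$ runs over Young diagrams with $k$ boxes and at most $d$ rows, and $P_\lambda$ is the irreducible representation of the symmetric group, of dimension $f_\lambda$. An invariant state is block diagonal in $\lambda$ and maximally mixed on each $P_\lambda$.

Let $v_\lambda\in Q_\lambda$ be the unit highest weight vector, and put $v_{\lambda,U}=q_\lambda(U)v_\lambda$ for $U\in U(d)$. Keyl's measurement [12] and its outcome are

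$$M_k(\lambda,dU)=\dim Q_\lambda\,|v_{\lambda,U}\rangle\langle v_{\lambda,U}|\otimes1\;dU,\qquad \hat\tau=U\,\mathrm{diag}(\lambda/k)\,U^\dagger, \tag{2}$$

where $dU$ is the Haar probability measure. Thus $\hat\tau$ is a one-site density matrix. We denote its distribution in the state $\rho_k$ by $\mu_k$, and set

$$s_k=\int S(\tau)\,d\mu_k(\tau),\qquad \mu=\mu_L,\qquad s=s_L. \tag{3}$$

The number $s$ is the average of $H(\lambda/L)$ over the diagrams present in $\sigma$. For spin 1/2, $\mu$ describes the total spin together with the Husimi distribution of its direction.

The Bures distance between one-site density matrices is

$$b(\tau,\tau')=\min\{\|X-X'\|:\ XX^\dagger=\tau,\ X'X'^\dagger=\tau'\}, \tag{4}$$

with $\|\cdot\|$ the Hilbert–Schmidt norm. Either factor can be fixed in advance, and $\|\tau-\tau'\|\le2b(\tau,\tau')$. We write $W(\pi,\pi')$ for the smallest value of $\mathbb E\,b(\tau,\tau')$ over couplings of two distributions $\pi,\pi'$.

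For each $n$, choose a maximal set of density matrices, called centres, with mutual distances at least $n^{-1/2}$. Let $[\tau]_n$ be the centre nearest to $\tau$, with ties broken in a fixed order. This divides the one-site state space into cells of radius at most $n^{-1/2}$. The entropy of $\pi$ at this resolution is

$$\mathcal H_n(\pi)=-\sum_{\text{cells }\mathcal C}\pi(\mathcal C)\log\pi(\mathcal C). \tag{5}$$

## III. Properties of the RDM and of its classical distribution

**i)** For any two jointly distributed random density matrices,

$$H\big([\tau]_n\,\big|\,[\tau']_m\big)\le C\log\Big(2+\sqrt{n/m}+\sqrt n\,\mathbb E\,b(\tau,\tau')\Big). \tag{6}$$

To prove this, consider the centres within distance $j/\sqrt n$ of a given matrix. By (4) they lift to an $n^{-1/2}$-separated subset of a ball of radius $j/\sqrt n$ in $\mathbb R^{2d^2}$. Comparing volumes, there are at most $(2j+1)^{2d^2}$ of them.

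Now take $j=\lceil\sqrt n\,b([\tau]_n,[\tau']_m)\rceil$, whose mean is at most the argument of the logarithm in (6). The left side of (6) is at most $H(j)+2d^2\,\mathbb E\log(2j+1)$. Every nonnegative integer variable satisfies $H(j)\le1+\log(1+\mathbb Ej)$, so Jensen's inequality gives (6).

The same argument shows that a different choice of centres changes $\mathcal H_n$ by $O(1)$. From (6) we also obtain

$$\begin{aligned}|\mathcal H_n(\pi)-\mathcal H_n(\pi')|&\le C\log\big(2+\sqrt n\,W(\pi,\pi')\big),\\ -C\le\mathcal H_n(\pi)-\mathcal H_m(\pi)&\le C\log(2n/m)\qquad(m\le n).\end{aligned} \tag{7}$$

**ii)** Let $E_k$ be the operator equal to $kH(\lambda/k)$ on the block $\lambda$ of (1). Then

$$\mathrm{Tr}\,\rho_kE_k=ks_k,\qquad \tau^{\otimes k}\le e^{-E_k}\quad\text{for every state }\tau. \tag{8}$$

The inequality is the usual highest weight bound. If $t_1\ge\dots\ge t_d$ are the eigenvalues of $\tau$, the largest eigenvalue of $q_\lambda(\tau)$ is $\prod t_i^{\lambda_i}\le\prod(\lambda_i/k)^{\lambda_i}$. For $\tau=\hat\tau$, equality is attained on $v_{\lambda,U}$.

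**iii)** For $1\le n\le L$,

$$|s_n-s|\le C/n. \tag{9}$$

**iv)** For $1\le n\le L$,

$$W(\mu_n,\mu)\le C/\sqrt n. \tag{10}$$

Properties iii) and iv) are proved in Appendices A and B. They hold also for diagrams with short or equal rows.

## IV. Analytical expression of the RDM entropy

Our main result is the following.

**Theorem 1.** *For every permutationally invariant state $\sigma$ on $(\mathbb C^d)^{\otimes L}$ and every $1\le n<L$,*

$$-C\log\frac{2L}{L-n}\ \le\ S(\rho_n)-ns-\mathcal H_n(\mu)\ \le\ C, \tag{11}$$

*where $C$ depends only on $d$. The upper bound also holds for $n=L$. In particular,*

$$S(\rho_n)=n\int S(\tau)\,d\mu(\tau)+\mathcal H_n(\mu)+O(1),\qquad n\le L/2.$$

The proof is in Appendix C. A single distribution therefore determines the entropies of all these blocks, with the block size setting its resolution. The logarithm on the left of (11) is necessary: a half-filled Dicke state has $S(\rho_{L-1})=\log 2$, whereas $s=0$ and $\mathcal H_{L-1}(\mu)=\frac12\log L+O(1)$, as shown in Sec. V.

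As a first consequence, take $\sigma=\int\tau^{\otimes L}d\pi$ with $\pi$ arbitrary. Equations (B1) and (B2) give $W(\mu,\pi)\le C/\sqrt L$. Letting $L\to\infty$ in (11) and using (7), we find

$$S\Big(\int\tau^{\otimes n}d\pi\Big)=n\int S\,d\pi+\mathcal H_n(\pi)+O(1), \tag{12}$$

uniformly in $\pi$ and $n$. Choosing $\pi=\mu$ yields a de Finetti theorem for the entropy of any invariant state:

$$\Big|S(\rho_n)-S\Big(\int\tau^{\otimes n}d\mu\Big)\Big|\le C,\qquad n\le L/2. \tag{13}$$

## V. States of fixed symmetry and polarization

Let $\sigma_{L,N,r}$ be the normalized projector onto the spin-1/2 states with $N$ up spins and diagram $(L-r,r)$, where $0\le r\le\min(N,L-N)$. These are the states of [1].

We first note that the finite-size formula proposed there follows from Delsarte's theory of the Johnson scheme [13]. The projector is the $r$-th primitive idempotent of that scheme. By Delsarte's formula, the element of $\sigma_{L,N,r}$ between configurations at Hamming distance $2Z$ is

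$$\frac{1}{\binom LN\binom NZ\binom{L-N}Z}\sum_{j=0}^Z(-1)^j\binom rj\binom{N-r}{Z-j}\binom{L-N-r}{Z-j}. \tag{14}$$

If the block contains $k$ up spins, the partial trace multiplies (14) by $\binom{L-n}{N-k}$. The result is exactly the expression $g_Z$ of [1].

Theorem 1 gives the entropy of this matrix without diagonalizing it.

**Corollary 1.** *Uniformly in $L,N,r$ and $n\le L/2$,*

$$S(\rho_n)=nH\Big(\frac rL,1-\frac rL\Big)+\frac12\log\Big[1+n\,\frac{(N-r)(L-N-r)}{L^2}\Big]+O(1). \tag{15}$$

*Proof.* The first term is $ns$. Put $a=N-r$ and $a'=L-N-r$. If both vanish, $\mu$ is a point mass. Otherwise

$$\hat\tau=\frac rL\,1+\frac{a+a'}L\,|u\rangle\langle u|,$$

where the unit vector $u$ has density proportional to $|u_1|^{2a}|u_2|^{2a'}$. Its relative phase is uniform and independent of its moduli. The vector $(|u_1|,|u_2|)$ is distributed as the normalization of $(\sqrt{G_{a+1}},\sqrt{G_{a'+1}})$, where the $G$'s are independent Gamma variables with the indicated shapes. By (B3), its mean distance from $(\sqrt a,\sqrt{a'})/\sqrt{a+a'}$ is at most $4/\sqrt{a+a'}$.

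For qubit states with equal spectra and Bloch vectors $\mathbf x,\mathbf x'$, one has $b^2=2-2\sqrt{1-|\mathbf x-\mathbf x'|^2/4}$. Thus $b$ is comparable to $|\mathbf x-\mathbf x'|$, with absolute constants. It follows that $W(\mu,\pi)\le C/\sqrt L$, where $\pi$ is uniform on a circle of radius $R=2\sqrt{aa'}/L$ in the Bloch ball.

This circle meets at most $C(1+R\sqrt n)$ cells, by the counting in i). Each cell has $\pi$-mass at most $C/(1+R\sqrt n)$. By (7), $\mathcal H_n(\mu)=\log(1+R\sqrt n)+O(1)$ for all $n\le L$. ∎

The three scaling regimes of [1,2] correspond to $r=0$, intermediate $r$, and $r=\min(N,L-N)$. Equation (15) also covers the crossovers between them, at finite $L$ and for macroscopic $n$.

For general $d$, fix a diagram with $\lambda^0_1>\dots>\lambda^0_d\ge0$ and a weight $w^0$ of $Q_{\lambda^0}$, that is, an allowed vector of level occupations. We call the pair *generic* if no sum of $j$ entries of $w^0$ equals a sum of $j$ entries of $\lambda^0$, for $0<j<d$.

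**Corollary 2.** *For a generic pair and a positive integer $t$, let $\sigma$ be maximally mixed on the states with diagram $\lambda=t\lambda^0$ and occupations $tw^0$. For $n\le L/2$,*

$$S(\rho_n)=nH(\lambda/L)+\frac{(d-1)^2}{2}\log n+O(1), \tag{16}$$

*with an error bound depending only on $\lambda^0$ and $w^0$.*

The proof is in Appendix D. For $d\ge3$ the coefficient exceeds the value $(d-1)/2$ of Dicke states [3]. The reason is that density matrices with this spectrum and diagonal form a manifold of dimension $(d-1)^2$, of which the conserved charges generate only $d-1$ directions.

## VI. Mutual information across finite temperature phase transitions

Consider the mean-field Hamiltonian

$$\hat H=L\binom Lk^{-1}\sum_{|I|=k}g_I+V_L. \tag{17}$$

Here $g_I$ is a fixed, permutationally invariant, Hermitian $k$-site operator $g$ acting on the set $I$. The correction $V_L$ is Hermitian and invariant, with operator norm bounded independently of $L$. At inverse temperature $0<\beta<\infty$, define

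$$e(\tau)=\mathrm{Tr}\,g\tau^{\otimes k},\qquad \varphi=\beta e-S,\qquad u=\varphi-\min\varphi.$$

All minimizers have full rank, because $S$ has infinite inward slope at singular matrices. Hence $u$ is real analytic near its zeros. It does not vanish on an open set, since $S$ is not a polynomial.

For such a function, the theorem on Laplace integrals with analytic phase [14] provides a rational $\gamma>0$ and an integer $\theta\ge1$ such that

$$\int e^{-Lu(\tau)}d\tau\asymp L^{-\gamma}(\log L)^{\theta-1}. \tag{18}$$

Here $d\tau$ is Lebesgue measure, and $\asymp$ means that the ratio stays between two positive constants. The numbers $\gamma$ and $\theta$ are the real log canonical threshold of $u$ and its multiplicity.

**Theorem 2.** *Divide the sites into two parts $A,B$, each containing at least $\epsilon L$ sites. In the Gibbs state of (17), the mutual information $I_{AB}=S(\rho_A)+S(\rho_B)-S(\sigma)$ satisfies*

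$$I_{AB}=\Big(\frac{d^2-1}2-\gamma\Big)\log L+(\theta-1)\log\log L+O(1), \tag{19}$$

*with an error bound depending on the model, $\beta$ and $\epsilon$.*

The proof is in Appendix E. If the minimizers form a manifold of dimension $\delta$ with nondegenerate transverse Hessian, (19) reduces to $\frac\delta2\log L+O(1)$.

As an example, take the LMG Hamiltonian $\hat H=-S_x^2/L-hS_z$ with $0\le h<1$. In terms of the Bloch vector $(x,y,z)$,

$$\varphi=w(x^2+y^2+z^2)+\frac\beta4\big[y^2+(z-h)^2\big]+\text{const},\qquad w(\xi)=\sum_{j\ge1}\frac{\xi^j}{2j(2j-1)}-\frac{\beta\xi}4. \tag{20}$$

We have $w''>0$ and $w'(h^2)=(\beta_c-\beta)/4$, where $\beta_c=2\,\mathrm{artanh}(h)/h$, with $\beta_c=2$ at $h=0$. There are three cases.

- For $\beta>\beta_c$, $w'$ vanishes at some $\xi_*>h^2$. The minima $(\pm\sqrt{\xi_*-h^2},0,h)$ are nondegenerate.
- For $\beta<\beta_c$, stationarity gives $z(w'+\beta/4)=\beta h/4$. If $w'\le0$, then $z\ge h$, which contradicts $w'(h^2)>0$. So $w'>0$ at a minimum, and its Hessian is positive definite.
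- For $\beta=\beta_c$, the only minimum is $(0,0,h)$, and near it $u\asymp x^4+y^2+(z-h)^2$. Thus $\gamma=5/4$ and $\theta=1$.

Consequently,

$$I_{AB}=\begin{cases}\frac14\log L+O(1),&\beta=\beta_c,\\ O(1),&\beta\ne\beta_c.\end{cases} \tag{21}$$

Wilms, Vidal, Verstraete and Dusuel [10] derived this behaviour in the classical case $h=0$ and inferred it numerically for $0<h<1$. Equation (21) proves it throughout that range.

For the Heisenberg ferromagnet $\hat H=-J\mathbf S^2/2L$, the function $\varphi$ is, up to a constant, $w(x^2+y^2+z^2)$ with $\beta$ replaced by $\beta J/2$. Its minimum is quadratic above $T_c=J/4$, quartic at $T_c$, and attained on a sphere below $T_c$. The coefficient of $\log L$ in $I_{AB}$ is therefore $0$, $3/4$ and $1$, respectively. These values refer to the full Gibbs ensemble, whereas [1] fixes the polarization.

## VII. Conclusions

For every permutationally invariant state, the entropy of a block of up to half the system is determined by one classical distribution, apart from a bounded term. This extends the scaling laws of [1–3] to arbitrary states and gives the divergent part of the thermal mutual information for all Hamiltonians of the form (17). We have not determined the bounded term or optimized its dependence on $d$, and we have not treated Rényi or Tsallis entropies.

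## Appendix A: The extensive term

Let $\lambda$ have $k\ge2$ boxes and $p\le d$ nonempty rows, and put $\ell_i=\lambda_i+p-i\ge1$. By the branching rule, discarding one site changes $\lambda$ into $\lambda-e_i$ with probability $a_i/k$, where $a_i=kf_{\lambda-e_i}/f_\lambda$. The formula $f_\lambda=k!\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$ gives

$$a_i=\ell_i\prod_{j\ne i}\Big(1+\frac1{\ell_j-\ell_i}\Big).$$

With $y_i=1/(\ell_i+t)$, partial fractions in $t$ yield

$$\sum_ia_iy_i=p+t-t\prod_i(1+y_i). \tag{A1}$$

At $t=0$ this says $\sum a_i/\ell_i=p$. Since $\ell_i\le d\lambda_i$, it follows that $\sum a_i/\lambda_i\le d^2$. Expanding the product in (A1) gives

$$\sum_i(a_i-\lambda_i)y_i=\sum_{i<j}\ell_jy_iy_j-t\sum_{|I|\ge3}\prod_{i\in I}y_i. \tag{A2}$$

Integrate over $t\in(0,\infty)$. As $\sum(a_i-\lambda_i)=0$, the left side becomes $-\sum(a_i-\lambda_i)\log\ell_i$. On the right, each term of the first sum is at most $\ell_j/(\ell_j+t)^2$. Each term of the second, including its factor $t$, is at most $t/(1+t)^3$. All these integrals are at most one. Using $0\le\log(\ell_i/\lambda_i)\le d/\lambda_i$, we conclude that

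$$\Big|\sum_i(a_i-\lambda_i)\log\lambda_i\Big|\le C. \tag{A3}$$

Write $\Phi(\lambda)=|\lambda|H(\lambda/|\lambda|)$. For $x\ge1$, the difference $x\log x-(x-1)\log(x-1)$ lies between $\log x+1-1/x$ and $\log x+1$. Hence

$$\Phi(\lambda)-\Phi(\lambda-e_i)=\log(k/\lambda_i)+O(1/\lambda_i).$$

The quantity $k(k-1)(s_{k-1}-s_k)$ is the average over $\lambda$ of

$$\Phi(\lambda)-\sum_ia_i\big[\Phi(\lambda)-\Phi(\lambda-e_i)\big]=\sum_i(a_i-\lambda_i)\log\lambda_i+O(1).$$

By (A3), $|s_{k-1}-s_k|\le C/[k(k-1)]$. Summing over $n<k\le L$ proves (9).

## Appendix B: Comparison of classical distributions

Let $\mathcal K$ be the Hilbert space of $d\times d$ matrices, of dimension $D=d^2$. We regard it as a doubled site, on which physical operators act by left multiplication. A unit vector $\psi\in\mathcal K$ purifies $\tau_\psi=\psi\psi^\dagger$. As in [8], $\Psi=\sqrt\sigma$ is a purification of $\sigma$ lying in $\mathrm{Sym}^L\mathcal K$.

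Write $\psi^k=\psi^{\otimes k}$ and $D_k=\binom{k+D-1}{k}$, and let $d\psi$ be the uniform probability measure on unit vectors. The operators $D_k|\psi^k\rangle\langle\psi^k|\,d\psi$ resolve the identity on $\mathrm{Sym}^k\mathcal K$. We call this the coherent measurement.

Define the probability kernel and the distance

$$\kappa_m(\psi,d\chi)=D_m|\langle\psi|\chi\rangle|^{2m}d\chi,\qquad \delta(\psi,\chi)=\min_\alpha\|\psi-e^{i\alpha}\chi\|.$$

We have $b(\tau_\psi,\tau_\chi)^2\le\delta(\psi,\chi)^2\le2(1-|\langle\psi|\chi\rangle|^2)$ and

$$\int(1-|\langle\psi|\chi\rangle|^2)\,\kappa_m=1-\frac{D_m}{D_{m+1}}=\frac{D-1}{m+D},\qquad \int\delta^2\,\kappa_m\le\frac{2D}m. \tag{B1}$$

Coherent measurements on purifications are used for tomography in [15]. We need their precise relation to (2). Below, $G_a$ is a Gamma variable of shape $a$ and unit scale, with $G_0=0$.

**Lemma.** *Let a state on $\mathrm{Sym}^k\mathcal K$ have physical marginal $\rho$, and draw $(\lambda,U)$ by applying (2) to $\rho$. Given this outcome, let $R$ be upper triangular with independent entries: $R_{ii}=\sqrt{G_{\lambda_i+d-i+1}}$, and standard complex Gaussians above the diagonal. Then $\tau'=URR^\dagger U^\dagger/\|R\|^2$ has the distribution of $\tau_\psi$ under the coherent measurement. Conditionally on $(\lambda,U)$,*

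$$\mathbb E\,b(\tau',\hat\tau)^2\le\frac{4d(d+1)}k,\qquad\|\mathbb E\tau'-\hat\tau\|\le\frac Ck. \tag{B2}$$

*Proof.* By (1), $\mathrm{Sym}^k\mathcal K=\bigoplus_\lambda Q_\lambda\otimes Q_\lambda^*$. For a bounded function $F$, the operator

$$T_k(F)=D_k\int F(\tau_\psi)\,|\psi^k\rangle\langle\psi^k|\,d\psi$$

commutes with right multiplication by $V^{\otimes k}$ for every $V\in U(d)$. By Schur's lemma it equals $\bigoplus T_\lambda(F)\otimes1$. Contracting the second factor with $v_\lambda$ shows that $T_\lambda(F)$ is a multiple of

$$\mathbb E\Big[F\big(XX^\dagger/\|X\|^2\big)\;q_\lambda(X)|v_\lambda\rangle\langle v_\lambda|q_\lambda(X)^\dagger\Big],$$

with a constant independent of $F$. Here we used homogeneity to replace $\psi$ by a matrix $X$ of independent standard complex Gaussians.

In the Bartlett decomposition $X=UR$, the matrix $U$ is Haar distributed and independent of $R$, and $R$ has the stated law with $\lambda=0$. Since $q_\lambda(R)v_\lambda=\prod R_{ii}^{\lambda_i}v_\lambda$, the expectation contains the weight $\prod R_{ii}^{2\lambda_i}$, which raises the Gamma shapes by $\lambda_i$. Taking $F=1$ fixes the constant, and we obtain

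$$T_\lambda(F)=\dim Q_\lambda\int\mathbb E[F(\tau')\mid\lambda,U]\;|v_{\lambda,U}\rangle\langle v_{\lambda,U}|\,dU.$$

This proves the first assertion.

For (B2) we use

$$\mathbb E\big(\sqrt{G_{a+j}}-\sqrt a\big)^2\le j+1,\qquad\Big\|\frac x{\|x\|}-\frac y{\|y\|}\Big\|\le\frac{2\|x-y\|}{\|y\|}. \tag{B3}$$

The second bound is the triangle inequality. For the first, write $G_{a+j}=G_a+G_j$. The square is at most $(\sqrt{G_a}-\sqrt a)^2+G_j$, and for $a>0$ the first term has mean at most $\mathrm{Var}(G_a)/a=1$.

Summing over entries gives $\mathbb E\|R-\mathrm{diag}(\sqrt\lambda)\|^2\le d(d+1)$, which proves the first bound in (B2). Finally, the density of $R$ is a homogeneous function times $e^{-\|R\|^2}$, so its norm and direction are independent. Therefore

$$\mathbb E\tau'=\frac{U\,\mathrm{diag}\big(\lambda_i+2(d-i)+1\big)\,U^\dagger}{k+D},$$

which proves the second bound. ∎

Let $\nu_k$ be the distribution of $\tau_\psi$ when $k$ doubled sites of $\Psi$ are measured. By the lemma, it depends only on $\rho_k$, and $W(\mu_k,\nu_k)\le C/\sqrt k$.

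To prove (10), take $m\le L/2$ and a real function $F$ that is 1-Lipschitz for $b$. Inserting the coherent resolution of the identity gives

$$\int F\,d\nu_m-\int F\,d\nu_L=D_L\int\langle\Psi|\phi^L\rangle\,\langle\phi^L|\big(T_m(F)-F(\tau_\phi)\big)\otimes1|\Psi\rangle\,d\phi.$$

Kadison's inequality $T_m(F')^2\le T_m(F'^2)$, applied to $F'=F-F(\tau_\phi)$, and (B1) imply

$$\big\|\big(T_m(F)-F(\tau_\phi)\big)\phi^m\big\|^2\le2D/m.$$

The second matrix element in the integral is thus bounded in modulus by $\sqrt{2D/m}\,\|\langle\phi^{L-m}|\Psi\rangle\|$. Since $D_{L-m}\int\|\langle\phi^{L-m}|\Psi\rangle\|^2d\phi=1$, the Cauchy–Schwarz inequality and Kantorovich duality give

$$W(\nu_m,\nu_L)\le\sqrt{\frac{2D}m\,\frac{D_L}{D_{L-m}}}\le\sqrt{\frac{2^DD}m}. \tag{B4}$$

For $n\ge2$, apply (B4) with $m=\lfloor n/2\rfloor$ both to $\sigma$ and to the invariant state $\rho_n$. The triangle inequality gives (10). The case $n=1$ follows from $b\le\sqrt2$.

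## Appendix C: Proof of Theorem 1

For given $n$ and $m$, introduce the following state on $\mathrm{Sym}^n\mathcal K$ and its physical marginal:

$$\omega_\psi=\int|\chi^n\rangle\langle\chi^n|\,\kappa_m(\psi,d\chi),\qquad\bar\omega_\psi=\int\tau_\chi^{\otimes n}\,\kappa_m(\psi,d\chi).$$

Both are positive definite on their respective spaces.

### 1. Upper bound

Take $m=n$. The operator $|\phi^{2n}\rangle\langle\phi^{2n}|$ is bounded by the symmetric projector $D_{2n}\int|\chi^{2n}\rangle\langle\chi^{2n}|d\chi$. Contracting $n$ factors with $\psi^n$ and taking the physical marginal gives

$$|\langle\psi|\phi\rangle|^{2n}\,\tau_\phi^{\otimes n}\le\frac{D_{2n}}{D_n}\,\bar\omega_\psi\le2^{D-1}\bar\omega_\psi.$$

Let $\psi$ purify the centre of a cell $\mathcal C$. Every $\tau\in\mathcal C$ has a purification $\phi$ with $|\langle\psi|\phi\rangle|^{2n}\ge(1-\frac1{2n})^{2n}\ge\frac14$. Thus $\tau^{\otimes n}\le2^{D+1}\bar\omega_\psi$ throughout the cell. By the equality case in ii),

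$$\mathrm{Tr}\,M_n(\mathcal C)e^{-E_n}=\sum_\lambda\int_{\hat\tau\in\mathcal C}\mathrm{Tr}\,M_n(\lambda,dU)\,\hat\tau^{\otimes n}\le2^{D+1}\,\mathrm{Tr}\,M_n(\mathcal C)\bar\omega_\psi\le2^{D+1}.$$

Relative entropy decreases under measurement, also when its second argument is not normalized. Hence

$$\begin{aligned}ns_n-S(\rho_n)&=\mathrm{Tr}\,\rho_n\big(\log\rho_n-\log e^{-E_n}\big)\\&\ge\sum_{\mathcal C}\mu_n(\mathcal C)\log\frac{\mu_n(\mathcal C)}{\mathrm{Tr}\,M_n(\mathcal C)e^{-E_n}}\ge-\mathcal H_n(\mu_n)-C.\end{aligned}$$

By (7), (9) and (10), we may replace $s_n,\mu_n$ by $s,\mu$ at a bounded cost. This proves the upper bound for all $n\le L$.

### 2. Lower bound

Take $m=\min(n,L-n)$ and disjoint blocks $A,B$ of sizes $n,m$. Apply the coherent measurement to the doubled block $B$ of $\Psi$. Given the outcome $\psi$, let $\Gamma_\psi$ be the state of the doubled block $A$, and let $\rho_\psi$ be its physical marginal. Then $\mathbb E\rho_\psi=\rho_n$, and we estimate the two terms in

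$$S(\rho_n)=\mathbb ES(\rho_\psi)+\big[S(\rho_n)-\mathbb ES(\rho_\psi)\big]. \tag{C1}$$

Both estimates use an averaging identity. Suppose that operators $Y_\psi$ on $\mathrm{Sym}^n\mathcal K$ satisfy $Y_{V\psi}=V^{\otimes n}Y_\psi V^{\dagger\otimes n}$ for all $V\in U(D)$. Then

$$\mathbb E\,\mathrm{Tr}\,\Gamma_\psi Y_\psi=\mathrm{Tr}\,\omega_\psi Y_\psi, \tag{C2}$$

where the right side does not depend on $\psi$.

Indeed, the left side is the expectation of $D_m\int Y_\psi\otimes|\psi^m\rangle\langle\psi^m|d\psi$ in a state supported on $\mathrm{Sym}^{n+m}\mathcal K$. The compression of this operator to that irreducible representation is a scalar, by Schur's lemma. We may therefore evaluate it in the state $\int|\chi^{n+m}\rangle\langle\chi^{n+m}|d\chi$, which gives the right side.

*First term.* Choose $Y_\psi=-\log\omega_\psi$. Monotonicity of relative entropy, $S(\Gamma_\psi)\ge0$ and (C2) imply

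$$\mathbb E\,\mathrm{Tr}\,\rho_\psi(\log\rho_\psi-\log\bar\omega_\psi)\le-\mathbb E\,\mathrm{Tr}\,\Gamma_\psi\log\omega_\psi=S(\omega_\psi).$$

A basis of $\mathrm{Sym}^n\mathcal K$ is labelled by the occupations of $D-1$ modes orthogonal to $\psi$. By (B1) and symmetry, each occupation has mean $n/(m+D)$ in $\omega_\psi$. Bounding $S(\omega_\psi)$ by the sum of their Shannon entropies gives

$$S(\omega_\psi)\le(D-1)\big[1+\log(1+n/m)\big].$$

By (8), $\bar\omega_\psi\le e^{-E_n}$. The logarithm is operator monotone, so $-\log\bar\omega_\psi\ge E_n$. Together with (9), these bounds give

$$\mathbb ES(\rho_\psi)\ge ns_n-S(\omega_\psi)\ge ns-C\log(2n/m). \tag{C3}$$

*Second term.* Apply the coherent measurement also to the doubled block $A$, with outcome $\phi$. In (C2), choose $Y_\psi=D_n\int\delta(\psi,\phi)|\phi^n\rangle\langle\phi^n|d\phi$. The triangle inequality and (B1) yield

$$\mathbb E\,b(\tau_\psi,\tau_\phi)\le\iint\delta(\psi,\phi)\,\kappa_m(\psi,d\chi)\,\kappa_n(\chi,d\phi)\le2\sqrt{2D/m}.$$

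By the lemma, the conditional distribution of $\tau_\phi$ is produced by a fixed measurement on the physical state $\rho_\psi$. We can therefore apply Holevo's bound to the ensemble $\{\rho_\psi\}$. With (6), it gives

$$S(\rho_n)-\mathbb ES(\rho_\psi)\ge H([\tau_\psi]_m)-H\big([\tau_\psi]_m\,\big|\,[\tau_\phi]_m\big)\ge\mathcal H_m(\nu_m)-C.$$

Appendix B gives $W(\nu_m,\mu)\le C/\sqrt m$. By (7), the last expression is at least $\mathcal H_n(\mu)-C\log(2n/m)$. Inserting this and (C3) in (C1), and using $n/m\le L/(L-n)$, completes the proof. ∎

## Appendix D: Proof of Corollary 2

Constants here may depend on $\lambda^0,w^0$, and we may assume that $t$ is large. The measure $\mu$ is supported on the unitary orbit $\mathcal O$ of $\mathrm{diag}(\lambda/L)$, of dimension $d(d-1)$. On this fixed compact orbit, $b$ is equivalent to the Euclidean distance. Put

$$\Delta(\tau)=|\lambda^0|\,\mathrm{diag}\,\tau-w^0,\qquad\Sigma=\{\tau\in\mathcal O:\Delta(\tau)=0\}.$$

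The Schur–Horn theorem shows that $\Sigma$ is nonempty.

No $\tau\in\Sigma$ commutes with a nonscalar real diagonal matrix $\Theta$. Otherwise $\tau$ would be block diagonal, and the trace of a block would violate genericity. Tangent vectors to $\mathcal O$ have the form $[Y,\tau]$, so this means that the differential of $\Delta$ has full rank $d-1$ on $\Sigma$. Hence $\Sigma$ is a compact manifold of dimension $(d-1)^2$, and $|\Delta(\tau)|\ge c\,\mathrm{dist}(\tau,\Sigma)$ on $\mathcal O$.

Let $K$ be the multiplicity of the weight $tw^0$ in $Q_\lambda$, and let $\Pi$ project onto that weight space. The density of $\mu$ with respect to the invariant probability measure on $\mathcal O$ is

$$\varrho(\hat\tau)=\frac{\dim Q_\lambda}K\,\|\Pi v_{\lambda,U}\|^2.$$

Weyl's formula gives $\dim Q_\lambda\le Ct^{d(d-1)/2}$. To bound $K$, recall that the Gelfand–Tsetlin polytope of $\lambda^0$ has full dimension $d(d-1)/2$ and projects affinely onto the weight polytope. By genericity, $w^0$ is an interior point of the latter, so its fibre meets the interior of the former. Omitting one entry from each row gives $(d-1)(d-2)/2$ lattice coordinates on the fibre. Counting lattice points gives $K\ge ct^{(d-1)(d-2)/2}$, and so $\dim Q_\lambda/K\le Ct^{d-1}$.

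Under the embedding $Q_\lambda\subset Q_{\lambda^0}^{\otimes t}$ we have $v_{\lambda,U}=v_{\lambda^0,U}^{\otimes t}$. Therefore

$$\|\Pi v_{\lambda,U}\|^2=\Pr(\xi_1+\dots+\xi_t=tw^0),$$

where the $\xi_i$ are independent copies of a bounded weight vector $\xi$ with mean $w^0+\Delta(\hat\tau)$.

For $\hat\tau\in\Sigma$, the values of $\xi$ affinely span a space of dimension $d-1$. Otherwise $v_{\lambda^0,U}$ would be an eigenvector of a nonscalar diagonal generator $\Theta$, forcing $[\Theta,\hat\tau]=0$. By compactness, for $\hat\tau$ near $\Sigma$ there are $d$ affinely independent values, each with probability at least $c$. The law of $\xi$ thus contains a fixed fraction of the uniform law on these values. Conditioning on which terms come from this component and on all the other terms, and using the largest multinomial probability, we see that a sum of at least $t/3$ terms has point probabilities at most $Ct^{-(d-1)/2}$.

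Now split the full sum into two nearly equal parts. For it to equal $tw^0$, one part must deviate from its mean by at least $t|\Delta|/2$, and the other must then take a prescribed value. Hoeffding's inequality gives

$$\varrho(\tau)\le Ct^{(d-1)/2}\exp\big[-ct\,\mathrm{dist}(\tau,\Sigma)^2\big]. \tag{D1}$$

Away from $\Sigma$, Hoeffding's inequality alone gives (D1), after decreasing $c$.

Integrating (D1) over the $d-1$ normal directions shows that each cell has mass at most $Cn^{-(d-1)^2/2}$. Hence $\mathcal H_n(\mu)\ge\frac12(d-1)^2\log n-C$. It also shows that $\mu$ is within $W$-distance $C/\sqrt t$ of a measure on $\Sigma$. Since $\Sigma$ meets at most $Cn^{(d-1)^2/2}$ cells, (7) gives the matching upper bound. Theorem 1 now yields (16). ∎

## Appendix E: Proof of Theorem 2

Constants here may depend on the model, $\beta$ and $\epsilon$, and $L$ is large. Set

$$\mathcal N=L^{(d^2-1)/2}\int e^{-Lu}d\tau.$$

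By (18), it suffices to show that $I_{AB}=\log\mathcal N+O(1)$.

*Energy.* We use the finite de Finetti theorem in the form of [16]. For fixed $k$ and $D$, it states that the $k$-site marginal of $\Psi\in\mathrm{Sym}^L\mathcal K$ is within trace distance $O(1/L)$ of

$$D_L\int|\langle\psi^L|\Psi\rangle|^2\,|\psi^k\rangle\langle\psi^k|\,d\psi.$$

Thus $\mathrm{Tr}\,g\rho_k=\int e\,d\nu_L+O(1/L)$. Expanding the polynomial $e$ about $\hat\tau$ and using both bounds in (B2) gives

$$\mathrm{Tr}\,\sigma\hat H=L\int e\,d\mu+O(1). \tag{E1}$$

*Counting cells.* Near the zeros of $u$ all matrices have full rank, so $b$ is equivalent to the Euclidean distance. Cells at resolution $L^{-1/2}$ in this region have volume at least $cL^{-(d^2-1)/2}$. Since $u\ge0$ and its Hessian is bounded there, we also have $|\nabla u|^2\le Cu$. Consequently $u\le2\inf_{\mathcal C}u+C/L$ on each such cell $\mathcal C$.

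The remaining cells are polynomially many, and $u\ge c$ on them. It follows from (18) that

$$\sum_{\mathcal C}e^{-\frac L2\inf_{\mathcal C}u}\le CL^{(d^2-1)/2}\int e^{-Lu/4}d\tau+Ce^{-cL}\le C\mathcal N.$$

The classical Gibbs inequality then gives

$$\mathcal H_L(\mu)\le\log\mathcal N+\frac L2\int u\,d\mu+C. \tag{E2}$$

*Trial state.* Let $d\pi\propto e^{-Lu}d\tau$. Every cell has volume at most $CL^{-(d^2-1)/2}$, and hence $\pi$-mass at most $C/\mathcal N$. Thus $\mathcal H_L(\pi)\ge\log\mathcal N-C$. Jensen's inequality and (18) give

$$\frac L2\int u\,d\pi\le\log\int e^{Lu/2}d\pi\le C.$$

Use $\int\tau^{\otimes L}d\pi$ as a trial state in the variational principle for $\mathcal Z=\mathrm{Tr}\,e^{-\beta\hat H}$. Its entropy is given by (12), so

$$\log\mathcal Z\ge-L\min\varphi+\log\mathcal N-C. \tag{E3}$$

*Conclusion.* For the Gibbs state, put $X=S(\sigma)-Ls$ and $Y=L\int u\,d\mu\ge0$. By (E1),

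$$\log\mathcal Z=-L\min\varphi+X-Y+O(1).$$

Combining this with (E3), the upper bound of Theorem 1 at $n=L$, and (E2), we obtain

$$\log\mathcal N+Y-C\le X\le\mathcal H_L(\mu)+C\le\log\mathcal N+\frac Y2+2C.$$

Hence $Y=O(1)$, and both $X$ and $\mathcal H_L(\mu)$ equal $\log\mathcal N+O(1)$.

Finally, apply Theorem 1 to $A$ and $B$. The extensive terms cancel in $I_{AB}$. Both blocks have at least $\epsilon L$ sites, so (7) gives

$$I_{AB}=\mathcal H_{|A|}(\mu)+\mathcal H_{|B|}(\mu)-X+O(1)=\log\mathcal N+O(1).\qquad∎$$
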